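\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}

\title{A short proof of the unified minimax result\\
for restricted parameter spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marchand and Strawderman showed that, in an invariant decision problem, a
minimax procedure stays minimax on a restricted parameter space whenever
transforms of subsets of that space increase to the full one. Their proof
rests on the existence of a least favourable sequence of finitely supported
priors. We give a self-contained proof that uses no priors, no minimax theorem
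and no compactness theorem for decision procedures. A competing procedure is
transported by the group, and the parallelogram law and Fatou's lemma then
produce a procedure that obeys the same risk bound on the full space.

\medskip\noindent
\textit{Keywords:} invariance; minimax; parallelogram law; randomized
procedures; restricted parameters
\end{abstract}

\section{Introduction}\label{sec1}

This note gives a direct proof of the main result of Marchand and Strawderman
\cite[Theorem 1]{MS}, which describes restrictions on the parameter that leave
a minimax procedure minimax. The result is proved in full, and the only outside
ingredients are textbook facts of measure theory.

The idea can be seen in the simplest case. Let $X\sim N(\theta,1)$, with squared
error loss and the restriction $\theta\ge0$. Suppose that an estimator
$\delta(X)$ has risk at most $c$ on $[0,\infty)$. Then $\delta(X+n)-n$ has risk
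at most $c$ on $[-n,\infty)$. If we can pass to the limit in $n$, we obtain an
estimator with risk at most $c$ on all of $\R$. Hence $c\ge1$, and $X$ is
minimax under the restriction. The shifted estimators need not converge, so the
work lies in finding substitutes that do. We take, among all procedures with
risk at most $c$ on $[-n,\infty)$, one that nearly minimizes a certain bounded
Hilbert norm. The parallelogram law forces these choices to converge.

The normal case goes back to Katz \cite{Katz}. Farrell \cite{Farrell}, Blumenthal
and Cohen \cite{BC} and Kubokawa \cite{Kub}, among others, treated further
models and constraints, and \cite{MS} brought such results under one theorem.
The proof in \cite{MS} moves a least favourable sequence of finitely supported
priors into the restricted space. That step is brief, but the existence of the
sequence is a general minimax theorem, which is quoted from the Appendix of
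Brown \cite[pages 254--268]{Brown}. The usual proof of such a theorem puts a
topology on the set of procedures, shows that the set is compact and the risk
lower semicontinuous, and then applies a separation argument. One can avoid the
priors by appealing directly to the compactness theory of Wald \cite{Wald} and
Le Cam \cite{LeCam}, which reduces minimax bounds to finite parameter sets; see
Pollard \cite[Section 3]{Pollard}. This still leaves the compactness theorem to
be proved. The argument below needs neither theorem.

The devices we use are borrowed. Transporting a procedure by the group is
standard in Hunt--Stein theory \cite{Kiefer}, and the resulting risk identity
also appears in \cite{MS}. The choice of elements of nearly minimal norm is the
well-known proof of the Hilbert space version of Koml\'os' lemma, as given by
Beiglb\"ock, Schachermayer and Veliyev \cite[Section 2.1]{BSV}.
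\v{Z}itkovi\'c \cite{Zit} develops this kind of substitute for compactness, and
Balder \cite{Balder} uses averaging to obtain almost everywhere weak convergence
of transition probabilities. Our contribution is to assemble these devices into
a complete proof of about one page.

Section \ref{sec2} contains the limiting step (Proposition \ref{limit}) and the
main result (Theorem \ref{main}). Section \ref{sec3} gives applications,
together with two examples that explain our conventions.

\section{Main result}\label{sec2}

We observe $X\sim P_\theta$, $\theta\in\Omega$, in a measurable space $\X$. The
action space $\A$ is a non-empty closed subset of a Euclidean space, and the
loss $L$ takes values in $(-\infty,\infty]$. A \emph{procedure} is a Markov
kernel $\delta(\dd a\mid x)$ from $\X$ to $\A$, and its risk is
\[
R(\theta,\delta)=E_\theta\int L(\theta,a)\,\delta(\dd a\mid X).
\]
Randomized procedures and a closed action space are implicit in \cite{MS}; see
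examples (D) and (E). We make the following assumptions, as does \cite{MS}.
\begin{enumerate}
\item[(i)] All the $P_\theta$ are absolutely continuous with respect to one
$\sigma$-finite measure $\nu$.
\item[(ii)] For each $\theta$, the function $L(\theta,\cdot)$ is lower
semicontinuous and tends to $b(\theta)=\sup_aL(\theta,a)$ as $\|a\|\to\infty$.
\end{enumerate}
Replacing $\nu$ by an equivalent measure, we take it to be a probability
measure. By (ii), each $L(\theta,\cdot)$ is bounded below, so risks are well
defined. The further assumptions in \cite{MS}, that $\X$ and $\Omega$ are
Euclidean and that the minimax risk is finite, will not be needed.

We recall two facts about probability measures $\mu_n$ on a compact metric space
$K$. Let $h_1,h_2,\ldots$ be dense in the unit ball of the separable space
$C(K)$.
\begin{enumerate}
\item[(F1)] If $\int h_j\,\dd\mu_n$ converges for every $j$, then $\mu_n$
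converges weakly to a probability measure $\mu$. (The limit exists for every
$h\in C(K)$, and the Riesz representation theorem applies to it.)
\item[(F2)] In that case, $\int\ell\,\dd\mu\le\liminf_n\int\ell\,\dd\mu_n$ for
every lower semicontinuous $\ell:K\to(-\infty,\infty]$. (Such an $\ell$ is an
increasing limit of continuous functions.)
\end{enumerate}

\begin{proposition}\label{limit}
Assume {\rm(i)} and {\rm(ii)}. Let $c\in\R$, and let
$\Omega_1\subseteq\Omega_2\subseteq\cdots$ have union $\Omega$. If for each $n$
some procedure has risk at most $c$ on $\Omega_n$, then some procedure has risk
at most $c$ on $\Omega$.
\end{proposition}

\begin{proof}
Let $K=\A\cup\{\infty\}$ be the one-point compactification of $\A$, and set
$L(\theta,\infty)=b(\theta)$. By (ii), $L(\theta,\cdot)$ is lower semicontinuous
on $K$. We may allow actions in $K$, because replacing $\infty$ by a fixed
$a_0\in\A$ never increases the loss. For a procedure $\delta$, put
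\[
f_\delta(x,j)=\int h_j(a)\,\delta(\dd a\mid x)\in[-1,1].
\]
Let $\lambda$ be the probability measure on $\X\times\{1,2,\ldots\}$ that is the
product of $\nu$ and the weights $2^{-j}$, and let $\|\cdot\|_2$ be the norm of
$L^2(\lambda)$.

Let $\D_n$ be the set of procedures with risk at most $c$ on $\Omega_n$. These
sets are non-empty, convex and decreasing, so
$m_n=\inf_{\delta\in\D_n}\|f_\delta\|_2^2$ increases to a limit $m\le1$. After
passing to a subsequence of the $\Omega_n$, we have $m_n\ge m-4^{-n}$. Choose
$\delta_n\in\D_n$ such that $f_n=f_{\delta_n}$ satisfies
$\|f_n\|_2^2\le m+4^{-n}$. The mixture $(\delta_n+\delta_{n+1})/2$ belongs to
$\D_n$, so the parallelogram law gives
\begin{equation}\label{par}
\begin{split}
\|f_n-f_{n+1}\|_2^2
&=2\|f_n\|_2^2+2\|f_{n+1}\|_2^2-4\Bigl\|\frac{f_n+f_{n+1}}{2}\Bigr\|_2^2\\
&\le4(m+4^{-n})-4(m-4^{-n})=8\cdot4^{-n}.
\end{split}
\end{equation}
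Hence $\int\sum_n|f_n-f_{n+1}|\,\dd\lambda\le\sum_n\|f_n-f_{n+1}\|_2<\infty$.
Therefore, for all $x$ outside a measurable $\nu$-null set $N$, the sequence
$f_n(x,j)$ converges for every $j$.

By (F1), $\delta_n(\cdot\mid x)$ has a weak limit $\delta(\cdot\mid x)$ for
$x\notin N$. For $x\in N$, let $\delta(\cdot\mid x)$ be the point mass at $a_0$.
This defines a procedure: $\int h(a)\,\delta(\dd a\mid x)$ is measurable in $x$
for continuous $h$, and hence for bounded Borel $h$ by the monotone class
theorem. Now fix $\theta\in\Omega$. Since $P_\theta(N)=0$ by (i), (F2) and
Fatou's lemma yield
\begin{equation}\label{fatou}
R(\theta,\delta)\le
E_\theta\Bigl[\liminf_n\int L(\theta,a)\,\delta_n(\dd a\mid X)\Bigr]
\le\liminf_nR(\theta,\delta_n)\le c,
\end{equation}
where the last inequality holds because $\theta\in\Omega_n$ for all large $n$.
\end{proof}

Invariance has its usual meaning. A group $G$ acts measurably on $\X$, and each
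$g\in G$ induces a bijection $\bar g$ of $\Omega$ and a measurable map $g^*$ of
$\A$ into itself, such that $gX\sim P_{\bar g\theta}$ when $X\sim P_\theta$, and
$L(\bar g\theta,g^*a)=L(\theta,a)$ for all $\theta$ and $a$.

\begin{theorem}[Marchand and Strawderman \cite{MS}]\label{main}
Consider a problem that satisfies {\rm(i)} and {\rm(ii)} and is invariant under
$G$, and let $\Omega^*\subseteq\Omega$. Suppose that there are $g_n\in G$ and
$B_n\subseteq\Omega^*$ for which the sets $\bar g_nB_n$ increase to $\Omega$.
Then every procedure $\delta_0$ that is minimax on $\Omega$ is minimax on
$\Omega^*$, and the two minimax risks are equal.
\end{theorem}

\begin{proof}
Let $\delta$ be any procedure with
$c=\sup_{\theta\in\Omega^*}R(\theta,\delta)<\infty$. For $g\in G$, let
$\delta^g$ be the procedure that, on observing $x$, draws $a$ from
$\delta(\cdot\mid g^{-1}x)$ and reports $g^*a$. By invariance,
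\[
R(\bar g\theta,\delta^g)
=E_{\bar g\theta}\int L(\bar g\theta,g^*a)\,\delta(\dd a\mid g^{-1}X)
=R(\theta,\delta).
\]
Thus $\delta^{g_n}$ has risk at most $c$ on $\bar g_nB_n$. By Proposition
\ref{limit}, some procedure has risk at most $c$ on $\Omega$, and then so does
the minimax procedure $\delta_0$. We have shown that
\[
\sup_{\theta\in\Omega^*}R(\theta,\delta_0)
\le\sup_{\theta\in\Omega}R(\theta,\delta_0)
\le\sup_{\theta\in\Omega^*}R(\theta,\delta),
\]
and this is also true when the right-hand side is infinite. Taking the infimum
over $\delta$ proves both assertions.
\end{proof}

Most applications take $\delta_0$ to be a minimum risk equivariant (MRE)
estimator, whose minimaxity on $\Omega$ comes from Hunt--Stein theory
\cite{Kiefer}.

\begin{corollary}\label{mre}
Under the assumptions of Theorem \ref{main}, suppose that an MRE estimator is
minimax on $\Omega$. Then it is minimax on $\Omega^*$, and so is every estimator
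that dominates it on $\Omega^*$.
\end{corollary}

\begin{remark}\label{finite}
The proof in \cite{MS} uses the sets $\bar g_nB_n$ only to place each finite
subset of $\Omega$ inside some $\bar g\Omega^*$. This weaker hypothesis suffices
here too. Under it, for each finite $S\subseteq\Omega$, the set $\D_S$ of
procedures with risk at most $c$ on $S$ is non-empty. Put
$m_S=\inf_{\delta\in\D_S}\|f_\delta\|_2^2$ and $m=\sup_Sm_S$, and choose
increasing finite sets $S_n$ with $m_{S_n}\ge m-4^{-n}$. Construct
$\delta_n\in\D_{S_n}$ and their limit $\delta$ as before. Given $\theta$, choose
$\delta_n'\in\D_{S_n\cup\{\theta\}}$ with $\|f_{\delta_n'}\|_2^2\le m+4^{-n}$.
Both $\delta_n$ and $\delta_n'$ lie in $\D_{S_n}$, so the computation
(\ref{par}) gives $\|f_{\delta_n}-f_{\delta_n'}\|_2^2\le8\cdot4^{-n}$. Hence
$\delta_n'(\cdot\mid x)$ also converges weakly to $\delta(\cdot\mid x)$ for
$\nu$-almost all $x$, and (\ref{fatou}) applied to $\delta_n'$ gives
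$R(\theta,\delta)\le c$.
\end{remark}

\begin{remark}\label{actions}
The Euclidean structure of $\A$ plays no role. The proof applies unchanged to
any locally compact separable metric space $\A$, provided that $L(\theta,a)$
tends to $b(\theta)$ as $a$ leaves every compact subset. This covers, for
instance, entropy loss on $(0,\infty)$ or on the positive definite matrices.
\end{remark}

\section{Examples}\label{sec3}

Examples (A) and (B) are from \cite{MS}, where many more can be found. Example
(C) uses the extra generality of Section \ref{sec2}. In (D) and (E), the theorem
fails because one of our two conventions is dropped.

\begin{enumerate}
\item[(A)] (Polyhedral cones.) In a location family on $\R^p$ with Lebesgue
densities and a loss $\rho(a-\mu)$ satisfying (ii), let
$\Omega^*=\{\mu:C\mu\ge0\}$, where the matrix $C$ has full row rank. Choose
$t_n$ with $Ct_n=-n(1,\ldots,1)'$. The translates $t_n+\Omega^*$ increase to
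$\R^p$, so Theorem \ref{main} applies with $B_n=\Omega^*$. Half-lines, orthants
and simple order restrictions are special cases.

\item[(B)] (Bounded location with unknown scale.) In a location-scale family
with Lebesgue densities and a loss $\rho((a-\mu)/\sigma)$ satisfying (ii), let
$\Omega^*=[u,v]\times(0,\infty)$ with $u<v$. The map $x\mapsto n(x-(u+v)/2)$,
applied to each observation, carries $\Omega^*$ to
$\{(\mu,\sigma):|\mu|\le n(v-u)/2,\ \sigma>0\}$. These sets increase to
$\R\times(0,\infty)$, and Theorem \ref{main} applies.

\item[(C)] (Infinitely many non-negative means.) Let $X_i\sim N(\theta_i,1)$,
$i\ge1$, be independent, with $\theta\in\Omega=\ell^2$. All these laws are
equivalent to $P_0$. For a fixed non-zero $v\in\ell^2$, we estimate
$\sum_iv_i\theta_i$ under squared error loss; the problem is invariant under
translations by $\ell^2$. The estimator $\sum_iv_iX_i$ has constant risk
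$\|v\|^2$. It is minimax on $\Omega$, because the submodel $\theta\in\R v$
reduces by sufficiency to estimating a normal mean with variance $\|v\|^2$. Let
$\Omega^*=\{\theta:\theta_i\ge0\text{ for all }i\}$. A finite set
$S\subseteq\ell^2$ lies in $t+\Omega^*$, where $t\in\ell^2$ is the
coordinatewise minimum of $S$. By Remark \ref{finite}, the estimator is minimax
on $\Omega^*$.

\item[(D)] (Randomization is needed.) Let $\nu$ be fair coin tossing on
$\X=\{0,1\}^{\mathbb Z}$. A parameter is a pair $\theta=(C,i)$, where
$i\in\{0,1\}$ and $C$ is a cylinder set fixing finitely many coordinates. Put
$P_\theta=\nu(\cdot\mid C)$, $\A=\{0,1\}$ and
$L(\theta,a)=\mathbf 1\{a\ne i\}$. Both $\X$ and $\Omega$ can be embedded in
$\R$, and the problem is invariant under shifts of the coordinates. Let
$\Omega^*$ consist of the pairs whose cylinder fixes only coordinates with
positive index. Its shifts increase to $\Omega$.

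For any non-randomized $d$, martingale convergence provides cylinders $C$ with
$\nu(d=1\mid C)$ arbitrarily close to $\{0,1\}$, so the supremum of its risk on
$\Omega$ is $1$. Thus $d\equiv0$ is minimax on $\Omega$ among non-randomized
procedures. On $\Omega^*$, its maximum risk is still $1$, whereas $d(x)=x_0$ has
constant risk $1/2$. Every prior here has Bayes risk at most $1/2$, so the
minimax theorem quoted in \cite{MS} also presupposes randomization.

\item[(E)] (Closedness is needed.) Take no data, $\Omega=\A=(0,\infty)$ and
$L(\theta,a)=\mathbf 1\{a>\theta\}$. This problem is scale invariant, and (ii)
holds as written. The rescalings of $\Omega^*=[1,\infty)$ increase to $\Omega$.
The risk of every procedure tends to $1$ as $\theta\to0$, so the action $a=2$ is
minimax on $\Omega$. On $\Omega^*$, it has maximum risk $1$, whereas $a=1$ has
risk $0$. Every finitely supported prior has Bayes risk $0$, so the minimax
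theorem quoted in \cite{MS} fails here as well.
\end{enumerate}

\section*{Concluding remarks}

The proof comes down to the risk identity for $\delta^g$, the parallelogram
estimate (\ref{par}) and the Fatou inequality (\ref{fatou}). Its relation to
earlier work is as follows.
\begin{itemize}
\item Theorem \ref{main}, Corollary \ref{mre} and examples (A) and (B) are
contained in \cite{MS}, apart from the removal of the Euclidean assumptions on
$\X$ and $\Omega$ and of the finiteness of the minimax risk.
\item Proposition \ref{limit} and the reduction to finite sets in Remark
\ref{finite} are known consequences of the Wald--Le Cam theory, and the Hilbert
space device used to prove them is classical.
\item We are not aware of an earlier proof of Theorem \ref{main} that dispenses
with both least favourable priors and the compactness theorem for procedures.
\end{itemize}

\end{document}
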